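\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\def\IC{\mathbb{C}}
\def\El{\mathcal{E}\ell}
\def\BH{\mathcal{B}(H)}
\def\KK{\mathcal{K}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\tgm}{tgm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{A Short Proof of Timoney's Formulae for Norms of Elementary Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Timoney expressed the norm of an elementary operator on a $C^*$-algebra as
a supremum of tracial geometric means. We obtain his formula on $\BH$ in a
few lines from the singular value decomposition, and Kaplansky's density
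theorem carries it to every $C^*$-algebra. We also shorten the proof of his
description of the compact elementary operators. No operator space theory
is used.
\end{abstract}

Let $A$ be a $C^*$-algebra with multiplier algebra $M(A)$. A map
$T\colon A\to A$ is elementary, written $T\in\El(A)$, if
$Tx=\sum_{j=1}^\ell a_jxb_j$ for some $a_j,b_j\in M(A)$. Exact expressions
for $\|T\|$ were long confined to special cases, such as Stampfli's for
derivations \cite{Stampfli} (see \cite[\S5.4]{AraMat} for the background).
Timoney \cite{Ti07} found one that always applies. On $\BH$ it reads
\[
\|T\|=\sup_{\|\xi\|=\|\eta\|=1}\trace\sqrt{\sqrt X\,Y\sqrt X},
\]
where $X$ and $Y$ are the Gram matrices of the vectors $a_j^*\xi$ and of the
vectors $b_j\eta$. Our purpose is to give a simpler proof of this theorem in
its full generality.

We know of two earlier proofs. The original one compresses $T$ by rank one
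projections and identifies the norm of the compression with a Haagerup
tensor norm. It then rewrites the tensor, using an inverse square root and a
fourth root, so as to meet the criterion of \cite{Ti03} for equality in the
Haagerup estimate. This requires $X$ and $Y$ to be invertible, and the
remaining cases are reached by enlarging $H$, perturbing the coefficients
and taking a limit. A second form of the formula takes a second
perturbation.

The other proof is for finite dimensional $H$ and is due to Watrous
\cite[\S4.2]{Wa08}, who points out that the expression under the supremum is
the fidelity of quantum information theory. He works with trace norms and
applies a lemma from \cite{RW}. The argument is brief, but the lemma is
deduced from Uhlmann's theorem \cite{Uhlmann} and the unitary equivalence of
purifications, and those results carry the weight.

Like both authors we start by fixing $\xi$ and $\eta$, and like Watrous we
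use trace duality. The rest is replaced by a single equation $zz^*=ww^*$.
Here $z$ is the finite rank operator representing the functional
$x\mapsto\langle(Tx)\eta,\xi\rangle$, and $w$ is an operator with
$w^*w=\sqrt X\,Y\sqrt X$. Nothing is inverted, rewritten or perturbed, and
the dimension of $H$ plays no part. The resulting equality of trace norms is
known for matrices: in \cite[Lemma 3.21]{Wa18} it is obtained from polar
decompositions on the way to Uhlmann's theorem. We claim novelty neither for
that equality nor for the theorems below, only for the economy of the
proofs.

The formula for $\BH$ is Theorem~\ref{ThmBH}, its second form is
Corollary~\ref{CorS1}, and both are extended to arbitrary $A$ in
Theorem~\ref{ThmA}. These are Theorems 1.4, 1.10 and 2.1 of \cite{Ti07}, in
the numbering of the arXiv version.

The last section is not needed for the norm formulae. It treats the other
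principal result of \cite{Ti07} (Theorem 3.1 there), by which a compact
elementary operator can be written with compact coefficients. This had been
shown for $\BH$ in \cite{FongSourour} and for prime $C^*$-algebras in
\cite{Mathieu}. We keep Timoney's outline. However, he bounds the
coefficients by combining Haagerup's theorem, the attainment of the Haagerup
norm and his inequality $\|T\|_{cb}\le\sqrt\ell\,\|T\|$, whereas we need
only choose an Auerbach basis.

\section{The formula on $\BH$}

\begin{notation}
Inner products are linear in the first variable, and $\theta\otimes\zeta^*$
is the operator $\langle\,\cdot\,,\zeta\rangle\theta$. The coefficients of
$T$ form columns $\mathbf a^*=[a_1^*,\ldots,a_\ell^*]^t$ and
$\mathbf b=[b_1,\ldots,b_\ell]^t$, with Gram matrices
\[
Q(\mathbf a^*,\xi)=\bigl(\langle a_j^*\xi,a_i^*\xi\rangle\bigr)_{i,j=1}^\ell,
\qquad
Q(\mathbf b,\eta)=\bigl(\langle b_j\eta,b_i\eta\rangle\bigr)_{i,j=1}^\ell .
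\]

A finite rank operator $z$ between Hilbert spaces has a singular value
decomposition $z=\sum_k s_k\,\theta_k\otimes\zeta_k^*$, a finite sum with
$s_k>0$ and with $(\theta_k)$ and $(\zeta_k)$ orthonormal. Put
$\|z\|_1=\sum_ks_k$. Both $zz^*$ and $z^*z$ have the $s_k^2$ as their
nonzero eigenvalues, so
\begin{equation}\label{flip}
\|z\|_1=\trace\sqrt{zz^*}=\trace\sqrt{z^*z}.
\end{equation}
When $z$ acts on $H$ we also have
\begin{equation}\label{dual}
\|z\|_1=\max\{|\trace(xz)|: x\in\BH,\ \|x\|\le1\}.
\end{equation}
Indeed $\trace(xz)=\sum_ks_k\langle x\theta_k,\zeta_k\rangle$ has modulus at
most $\sum_ks_k$, with equality for $x=\sum_k\zeta_k\otimes\theta_k^*$.
\end{notation}

\begin{definition}[\cite{Ti07}]
The \emph{tracial geometric mean} of positive semidefinite matrices
$X,Y\in M_\ell(\IC)$ is $\tgm(X,Y)=\trace\sqrt{\sqrt X\,Y\sqrt X}$.
\end{definition}

\begin{theorem}\label{ThmBH}
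Let $H$ be any nonzero Hilbert space and let $Tx=\sum_{j=1}^\ell a_jxb_j$ on
$\BH$. Then for all $\xi,\eta\in H$
\begin{equation}\label{local}
\max_{\|x\|\le1}|\langle(Tx)\eta,\xi\rangle|
=\tgm\bigl(Q(\mathbf a^*,\xi),Q(\mathbf b,\eta)\bigr),
\end{equation}
and consequently
\[
\|T\|=\sup\bigl\{\tgm\bigl(Q(\mathbf a^*,\xi),Q(\mathbf b,\eta)\bigr):
\|\xi\|=\|\eta\|=1\bigr\}.
\]
\end{theorem}

\begin{proof}
Define $U,V\colon\IC^\ell\to H$ on the standard basis by $Ue_j=a_j^*\xi$ and
$Ve_j=b_j\eta$. The two Gram matrices are $X=U^*U$ and $Y=V^*V$. Put
$z=VU^*$ and $w=V\sqrt X$. Then
\[
\langle(Tx)\eta,\xi\rangle=\sum_j\langle xVe_j,Ue_j\rangle=\trace(xz),
\qquad zz^*=VXV^*=ww^* .
\]
By (\ref{dual}) and (\ref{flip}), the left side of (\ref{local}) is
\[
\trace\sqrt{zz^*}=\trace\sqrt{ww^*}=\trace\sqrt{w^*w}
=\trace\sqrt{\sqrt X\,Y\sqrt X}.
\]
Its supremum over unit vectors $\xi,\eta$ is $\|T\|$.
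\end{proof}

\begin{notation}
For $(\xi_1,\ldots,\xi_\ell)\in H^\ell$ let
\[
\|(\xi_1,\ldots,\xi_\ell)\|_{S1}
=\trace\sqrt{(\langle\xi_i,\xi_j\rangle)_{i,j=1}^\ell}.
\]
This is $\|W\|_1$ for the operator $W\colon\IC^\ell\to H$ with
$We_j=\xi_j$, since the matrix under the root is $(W^*W)^t$. For a column
$\mathbf c$ of $\ell$ operators on $H$, let
$\|\mathbf c\|_{S1}=\sup_{\|\xi\|=1}\|\mathbf c\,\xi\|_{S1}$.
\end{notation}

\begin{corollary}\label{CorS1}
With $T$ as in Theorem~\ref{ThmBH},
\[
\|T\|=\sup\Bigl\{\bigl\|\sqrt{Q(\mathbf b,\eta)^t}\,\mathbf a^*\bigr\|_{S1}:
\|\eta\|=1\Bigr\}.
\]
\end{corollary}

\begin{proof}
Keep $U$, $X$ and $Y$ from the last proof. The $i$th entry of
$\sqrt{Y^t}\,\mathbf a^*\xi$ is $\sum_j(\sqrt Y)_{ji}Ue_j=U\sqrt Ye_i$.
Hence
\begin{equation}\label{S1}
\bigl\|\sqrt{Y^t}\,\mathbf a^*\xi\bigr\|_{S1}=\|U\sqrt Y\|_1
=\trace\sqrt{\sqrt Y\,X\sqrt Y}=\tgm(X,Y),
\end{equation}
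the last step being (\ref{flip}) for $\sqrt Y\sqrt X$. Now apply
Theorem~\ref{ThmBH}.
\end{proof}

\section{Arbitrary $C^*$-algebras}

Let $A\neq0$ be a $C^*$-algebra with closed unit ball $A_1$, and let
$\widehat A$ contain one irreducible representation
$\pi\colon A\to\mathcal B(H_\pi)$ from each unitary equivalence class. Each
$\pi$ extends uniquely to $M(A)$. So $T\in\El(A)$ induces
$T_\pi y=\sum_j\pi(a_j)y\pi(b_j)$ on $\mathcal B(H_\pi)$, and each
$\xi\in H_\pi$ gives a functional
$\omega_\xi=\langle\pi(\cdot)\xi,\xi\rangle$ on $A$ and on $M(A)$.

We write $P(A)$ for the set of pure states, $\pi_\phi$ for the GNS
representation of $\phi$, and $\phi_1\sim\phi_2$ when $\pi_{\phi_1}$ and
$\pi_{\phi_2}$ are equivalent. We use three textbook facts
\cite[5.3.5, \S10.2]{KR}.
\begin{enumerate}[(a)]
\item $\|y\|=\sup_{\pi\in\widehat A}\|\pi(y)\|$ for $y\in A$.
\item The pairs of equivalent pure states are exactly the pairs
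$(\omega_\xi,\omega_\eta)$ with $\xi,\eta$ unit vectors in a common $H_\pi$.
\item (Kaplansky's density theorem.) If $\rho$ is a nondegenerate
representation of $A$, then $\rho(A_1)$ is strongly dense in the unit ball
of $\rho(A)''$. For irreducible $\rho$ this is the unit ball of
$\mathcal B(H_\rho)$.
\end{enumerate}
For $\phi=\omega_\xi$, set $Q(\mathbf a^*,\phi)=(\phi(a_ia_j^*))_{i,j}$ and
$Q(\mathbf b,\phi)=(\phi(b_i^*b_j))_{i,j}$. These are the matrices
$Q(\pi(\mathbf a^*),\xi)$ and $Q(\pi(\mathbf b),\xi)$, with $\pi$ applied
entrywise.

\begin{theorem}\label{ThmA}
If $Tx=\sum_{j=1}^\ell a_jxb_j$ on $A$, with $a_j,b_j\in M(A)$, then
\begin{align*}
\|T\|&=\sup\bigl\{\tgm\bigl(Q(\mathbf a^*,\phi_1),Q(\mathbf b,\phi_2)\bigr):
\phi_1,\phi_2\in P(A),\ \phi_1\sim\phi_2\bigr\}\\
&=\sup\Bigl\{\bigl\|\sqrt{Q(\mathbf b,\phi)^t}\,\pi_\phi(\mathbf a^*)\bigr\|_{S1}:
\phi\in P(A)\Bigr\}.
\end{align*}
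\end{theorem}

\begin{proof}
For $\xi,\eta\in H_\pi$ the functional
$y\mapsto\langle(T_\pi y)\eta,\xi\rangle$ is strongly continuous. So (c) and
(\ref{local}) give
\begin{equation}\label{localA}
\begin{split}
\sup_{x\in A_1}|\langle\pi(Tx)\eta,\xi\rangle|
&=\max_{\|y\|\le1}|\langle(T_\pi y)\eta,\xi\rangle|\\
&=\tgm\bigl(Q(\mathbf a^*,\omega_\xi),Q(\mathbf b,\omega_\eta)\bigr).
\end{split}
\end{equation}
Take the supremum over $\pi$ and unit vectors $\xi,\eta\in H_\pi$. By (a)
and (b) this is the first formula. Taking the supremum over $\xi$ first,
with $\phi=\omega_\eta$ fixed, gives the second by (\ref{S1}).
\end{proof}

\section{Compactness}

An element $a\in A$ is called compact if $x\mapsto axa$ is a compact
operator on $A$, and $\KK(A)$ denotes the set of such elements. As in
\cite{Ti07}, let $R(A)$ be the set of pairs
$(\lambda_1\phi_1,\lambda_2\phi_2)$ with $\phi_1\sim\phi_2$ in $P(A)$ and
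$\lambda_1,\lambda_2\in[0,1]$, topologised by pointwise convergence on
$\KK(A)$ in each coordinate. Its points are the pairs
$(\omega_\xi,\omega_\eta)$ with $\xi,\eta$ in the closed unit ball of a
common $H_\pi$. On $R(A)$ define
\[
f_T(\phi,\psi)=\tgm\bigl(Q(\mathbf a^*,\phi),Q(\mathbf b,\psi)\bigr).
\]
By (\ref{localA}), $f_T$ depends only on $T$ and not on the choice of
coefficients.

From now on $A$ and $M(A)$ act on $H=\bigoplus_{\pi\in\widehat A}H_\pi$. This
representation of $A$ is faithful, and $A''$ is the algebra
$D=\prod_\pi\mathcal B(H_\pi)$ of all bounded block diagonal operators
\cite[10.3.10]{KR}. We regard the compact operators $\KK(H_\pi)$ as lying in
one block of $D$. The letter $p$ runs through the net of finite rank
projections in $D$, which increases to the identity.

The facts in the next lemma are known (see \cite{Vala} for (i), \cite{Ti07}
for (ii) and \cite{Ylinen,AraMat} for (iii)). We prove them to keep the
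argument self-contained.

\begin{lemma}\label{LemK}
\begin{enumerate}[(i)]
\item If $a,b\in A\cap\KK(H)$, then $x\mapsto axb$ is compact on $A$.
\item If $T\in\El(A)$ is compact, then $T(A)\subset\KK(H)$.
\item $\KK(A)=A\cap\KK(H)$. Moreover, if $\pi(\KK(A))\ne0$, then
$\KK(H_\pi)\subset\KK(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Approximating $a$ and $b$ by finite rank operators makes the map a norm
limit of finite rank maps from $A$ to $\BH$.

(ii) The norm closure $C$ of $T(A_1)$ is norm compact. So it is closed in the
weak operator topology, which agrees with the norm topology on $C$. The
formula for $T$ defines a weak operator continuous map on $D$, and by (c)
this map sends the unit ball of $D$ into $C$. For $x\in A_1$, the finite
rank operators $T(pxp)\in C$ therefore converge to $Tx$ in norm.

(iii) If $a\in\KK(A)$, then $aa^*a\in\KK(H)$ by (ii), so $(a^*a)^2$ and hence
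$a$ lie in $\KK(H)$. The reverse inclusion follows from (i). Next let
$y\in A\cap\KK(H)$ and $x\in D$. By (c), some bounded net $(x_\alpha)$ in $A$
tends strongly to $x$, and then $x_\alpha y\to xy$ in norm. Thus the closed
self-adjoint subspace $A\cap\KK(H)$ is an ideal of $D$. If $\pi(y)\neq0$,
this ideal contains all rank one operators on $H_\pi$, and so contains
$\KK(H_\pi)$.
\end{proof}

\begin{theorem}\label{ThmCompact}
For $Tx=\sum_{j=1}^\ell a_jxb_j$ on $A$, with $a_j,b_j\in M(A)$, these
conditions are equivalent:
\begin{enumerate}[(i)]
\item $T$ is compact;
\item $f_T$ is continuous on $R(A)$;
\item $Tx=\sum_{j=1}^\ell a_j'xb_j'$ for some $a_j',b_j'\in\KK(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): We claim that for each $z\in\KK(A)$ the formula
$g_z(\omega_\xi,\omega_\eta)=|\langle z\eta,\xi\rangle|$ defines a continuous
function on $R(A)$. If $z=\sum_k\theta_k\otimes\zeta_k^*$ is a finite rank
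operator in one block $\KK(H_\pi)\subset\KK(A)$, this follows from
\[
|\langle z\eta,\xi\rangle|^2
=\sum_{k,l}\omega_\xi(\theta_k\otimes\theta_l^*)\,
\omega_\eta(\zeta_l\otimes\zeta_k^*).
\]
For a finite sum of such operators in distinct blocks, $g_z$ is the sum of
the corresponding functions. By Lemma~\ref{LemK}(iii), every $z\in\KK(A)$ is
the norm limit of sums of this kind, namely the $pzp$. Norm convergence of
the operators gives uniform convergence of the functions, and the claim
follows.

Now $T(A_1)\subset\KK(A)$ by Lemma~\ref{LemK}, and
$f_T=\sup\{g_z:z\in T(A_1)\}$ by (\ref{localA}). Restricting $z$ to a finite
$\varepsilon$-net in $T(A_1)$ changes this supremum by at most
$\varepsilon$. Hence $f_T$ is a uniform limit of continuous functions.

(ii) $\Rightarrow$ (iii): The function $f_T$ vanishes when either argument is
$0$. Also $\omega_{\xi_n}\to0$ on $\KK(A)\subset\KK(H)$ whenever the unit
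vectors $\xi_n$ tend weakly to $0$, for instance when they lie in distinct
blocks. So continuity at $(0,0)$ and (\ref{localA}) show that, for each
$\varepsilon>0$, only finitely many $\pi$ have $\|T_\pi\|>\varepsilon$. They
also show that $T_\pi=0$ if $\pi(\KK(A))=0$, since all pairs coming from such
a $\pi$ lie in every neighbourhood of $(0,0)$.

Fix $\pi$ with $T_\pi\ne0$, so that $\KK(H_\pi)\subset\KK(A)$ by
Lemma~\ref{LemK}(iii). Write $T_\pi y=\sum_{j=1}^mc_jyd_j$ with $m\le\ell$
minimal. Both $(c_j)$ and $(d_j)$ are then linearly independent. After a
change of basis we may suppose that $(c_j)$ is an Auerbach basis of its span
\cite[1.c.3]{LT}, that is,
\begin{equation}\label{auerbach}
\|c_j\|=1,\qquad
|\lambda_j|\le\Bigl\|\sum_i\lambda_ic_i\Bigr\|
\qquad(1\le j\le m,\ \lambda\in\IC^m).
\end{equation}
(Any $m$ unit vectors in the span whose determinant has maximal modulus will
do.) For unit vectors $\xi,\eta,\theta,\zeta\in H_\pi$, the choice
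$y=\theta\otimes\zeta^*$ in (\ref{localA}) gives
\begin{equation}\label{rankone}
\Bigl|\sum_j\langle c_j\theta,\xi\rangle\langle d_j\eta,\zeta\rangle\Bigr|
\le f_T(\omega_\xi,\omega_\eta)\le\|T_\pi\|.
\end{equation}

Fix $\eta,\zeta$ and let $c=\sum_j\langle d_j\eta,\zeta\rangle c_j$. By
(\ref{rankone}), $\|c\|\le\|T_\pi\|$. Since $\eta$ and $\zeta$ are arbitrary,
(\ref{auerbach}) yields $\|d_j\|\le\|T_\pi\|$. Again by (\ref{rankone}),
$\|c^*\xi\|\le f_T(\omega_\xi,\omega_\eta)$, which tends to $0$ along every
weakly null sequence of unit vectors $\xi$. So $c$ is compact. As the $d_j$
are independent, the tuples $(\langle d_j\eta,\zeta\rangle)_j$ span $\IC^m$,
and hence each $c_j$ is compact. Likewise
$d=\sum_j\langle c_j\theta,\xi\rangle d_j$ satisfies
$\|d\eta\|\le f_T(\omega_\xi,\omega_\eta)$, and each $d_j$ is compact.

Put $a_{\pi j}=\|T_\pi\|^{1/2}c_j$ and $b_{\pi j}=\|T_\pi\|^{-1/2}d_j$, taking
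both to be $0$ if $m<j\le\ell$ or if $T_\pi=0$. These elements of $\KK(A)$
have norm at most $\|T_\pi\|^{1/2}$. So the block diagonal sums
$a_j'=\sum_\pi a_{\pi j}$ and $b_j'=\sum_\pi b_{\pi j}$ converge in norm in
$\KK(A)$, and $Tx=\sum_ja_j'xb_j'$ holds in every block.

(iii) $\Rightarrow$ (i): Apply parts (iii) and (i) of Lemma~\ref{LemK}.
\end{proof}

\bigskip
\noindent
\textbf{Keywords:} Elementary operator; tracial geometric mean; fidelity;
compact element\\
2020 Mathematics Subject Classification: 47B47, 46L05

\end{document}
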